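\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\BB}{\mathcal{S}^{[\omega]}_{[\eta]}(\mathbb{R}^d)}

\begin{document}

\title[Nuclearity of Beurling-Bj\"orck spaces]{Nuclearity and non-triviality of Beurling-Bj\"orck spaces without condition $(\alpha)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the subadditivity condition $(\alpha)$ from the characterization of nuclear Beurling-Bj\"orck spaces. The known integrability condition is sufficient for arbitrary weight functions. It is necessary for all quasi-convex ones, in particular for all radially increasing ones, but not in general. The proof of necessity rests on a complete characterization of the pairs of quasi-convex weight functions that define a non-trivial space.
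\end{abstract}
\maketitle

\section{Introduction}

Several recent papers deal with the nuclearity of the Beurling-Bj\"orck spaces \cite{Bjorck}. After work of Boiti, Jornet, Oliaro, and Schindl \cite{BJOS} on weights of Braun-Meise-Taylor type, Debrouwere, Neyt, and Vindas \cite[Theorem 1.1]{DNV} treated all weight functions that satisfy condition $(\alpha)$ below. They proved that $[\gamma]$ is sufficient for nuclearity, and that it is necessary if the weights are radially increasing and the space is non-trivial. The most general result known to us is due to Neyt and Vindas \cite[Theorem 3.2]{NV}; see also \cite{DNV2}. For the spaces considered here, it says that a non-trivial space defined by continuous weights satisfying $(\alpha)$ is nuclear exactly when the weights satisfy $[N]$. Condition $(\alpha)$ is essential to both directions of these proofs, because it controls translations. It excludes every weight of superpolynomial growth, and many weights of slow but irregular growth.

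Our purpose is to dispense with $(\alpha)$. We prove sufficiency with no further hypothesis on the weights. We prove necessity for a class that contains all radially increasing weights and all weights satisfying $(\alpha)$.

We need some terminology. As in \cite{DNV}, weight functions on $\R^d$ are only required to be non-negative, measurable, and locally bounded. The following conditions will appear:
\begin{itemize}
\item[$(\alpha)$] $\omega(x+y)\leq L(\omega(x)+\omega(y))+C$ for some $L,C\geq1$ and all $x,y\in\R^d$.
\item[$(\gamma)$] $\log|x|=O(\omega(x))$ as $|x|\to\infty$.
\item[$\{\gamma\}$] $\log|x|=o(\omega(x))$ as $|x|\to\infty$.
\item[$(N)$] $e^{-\lambda\omega}\in L^1(\R^d)$ for some $\lambda>0$.
\item[$\{N\}$] $e^{-\lambda\omega}\in L^1(\R^d)$ for every $\lambda>0$.
\end{itemize}
We call $\omega$ \emph{quasi-convex} if every set $\{\omega\leq t\}$ is convex. This holds if $\omega$ is radially increasing, that is, a non-decreasing function of $|x|$. We normalize the Fourier transform by $\widehat\varphi(\xi)=\int\varphi(x)e^{-2\pi ix\cdot\xi}dx$. For weight functions $\omega,\eta$ and $\lambda\geq0$, let $\Sch^\lambda_{\eta,\omega}$ be the Banach space of those $\varphi\in\Sch'(\R^d)$ for which
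\[
\|\varphi\|_\lambda=\max\bigl\{\|\varphi e^{\lambda\eta}\|_{L^\infty},\|\widehat\varphi e^{\lambda\omega}\|_{L^\infty}\bigr\}<\infty .
\]
The spaces of Beurling and of Roumieu type are
\[
\Sch^{(\omega)}_{(\eta)}(\R^d)=\varprojlim_{\lambda\to\infty}\Sch^\lambda_{\eta,\omega},\qquad
\Sch^{\{\omega\}}_{\{\eta\}}(\R^d)=\varinjlim_{\lambda\to0^+}\Sch^\lambda_{\eta,\omega}.
\]
Square brackets stand for either case. Where the two cases differ, the Roumieu version is given in parentheses.

\begin{theorem}\label{main}
Let $\omega$ and $\eta$ be weight functions.
\begin{itemize}
\item[$(a)$] If $\omega$ and $\eta$ satisfy $[N]$, then $\BB$ is nuclear.
\item[$(b)$] Suppose that each of $\omega$ and $\eta$ is quasi-convex or satisfies $(\alpha)$. If $\BB$ is non-trivial and nuclear, then $\omega$ and $\eta$ satisfy $[N]$.
\item[$(c)$] Suppose that $\omega$ and $\eta$ are quasi-convex, for instance radially increasing, and that $\BB\neq\{0\}$. Then $\BB$ is nuclear if and only if $\omega$ and $\eta$ satisfy $[\gamma]$.
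\end{itemize}
\end{theorem}

The proviso $\BB\neq\{0\}$ can be made explicit too. In Theorem \ref{nontrivial} we characterize it for all quasi-convex weights, and this is the main ingredient of $(b)$. For radially increasing weights, viewed as functions of $|x|$, the Roumieu space is non-trivial if and only if
\begin{equation}\label{radial}
\int_1^\infty\frac{\min\{\eta(u),\omega(s)\}+\min\{\omega(u),\eta(s)\}}{u^2}\,du=O(s),\qquad s\to\infty,
\end{equation}
and the Beurling space is non-trivial if and only if the integral is $o(s)$. As a by-product, we settle the non-triviality problem for Gelfand-Shilov spaces defined by arbitrary weight sequences (Corollary \ref{GS}). Neyt \cite{Neyt} recently solved it under regularity assumptions.

Finally, the hypothesis in $(b)$ cannot be omitted. We show in Section \ref{sec:example} that, for general weights on $\R^2$, nuclearity is not characterized by $[N]$ or by any other condition imposed on each weight separately. For such weights we have only a less explicit criterion, in terms of integrable majorants (Proposition \ref{majorant}).

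\section{Non-triviality}

Throughout this section $\omega$ and $\eta$ are quasi-convex weight functions. We write $B_r$ for the closed ball of radius $r$ about the origin. For a unit vector $\theta$ and $s>0$, put $\underline\omega(\theta,s)=\inf\{\omega(\xi):\theta\cdot\xi\geq s\}$, and define
\begin{align*}
J_{\eta,\omega}(s)&=\sup_{|\theta|=1}\int_{|u|\geq1}\min\{\eta(u\theta),\underline\omega(\theta,s)\}\,\frac{du}{u^2},\\
\kappa(\omega,\eta)&=\limsup_{s\to\infty}\frac{\max\{J_{\eta,\omega}(s),J_{\omega,\eta}(s)\}}{s}.
\end{align*}
Since the weights are locally bounded, a change of variables gives $J_{\eta(H\cdot),\omega(H\cdot)}(s)=HJ_{\eta,\omega}(Hs)+O(1)$. Hence
\begin{equation}\label{scaling}
\kappa\bigl(\lambda\omega(H\,\cdot),\lambda\eta(H\,\cdot)\bigr)=\lambda H^2\kappa(\omega,\eta),\qquad\lambda,H>0.
\end{equation}

\begin{theorem}\label{nontrivial}
Let $\omega$ and $\eta$ be quasi-convex weight functions.
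\begin{itemize}
\item[$(a)$] $\Sch^{(\omega)}_{(\eta)}(\R^d)\neq\{0\}$ if and only if $\kappa(\omega,\eta)=0$.
\item[$(b)$] $\Sch^{\{\omega\}}_{\{\eta\}}(\R^d)\neq\{0\}$ if and only if $\kappa(\omega,\eta)<\infty$.
\end{itemize}
\end{theorem}

For radially increasing weights we have $\underline\omega(\theta,s)=\omega(s)$, which gives \eqref{radial}. For the weights $|x|^a$ and $|x|^b$, condition \eqref{radial} becomes $1/a+1/b\geq1$, the classical condition of Gelfand and Shilov \cite{GS}. For $\eta(x)=|x|$ it becomes $\log^+\omega(s)=O(s)$; compare \cite{DV}. Other partial results are due to Hirschman \cite{Hirschman} and to Katznelson and Mandelbrojt \cite{KM}. The closest work is \cite{Neyt}. There, under regularity assumptions, the answer is expressed through the integrals $\int_1^t\omega(u)u^{-2}du$, and the required functions are infinite products of dilates of one entire function. That paper also finds sharp constants for regularly varying weights, which we do not attempt.

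We start with necessity. It is a truncated form of the classical logarithmic integral argument; see \cite{Neyt} for a related condition on entire functions, which goes back to Evgrafov.

\begin{proposition}\label{necessary}
If $\lambda>0$ and $\Sch^\lambda_{\eta,\omega}\neq\{0\}$, then $\lambda\kappa(\omega,\eta)\leq8\pi^2$.
\end{proposition}

\begin{proof}
By \eqref{scaling} we may take $\lambda=1$. The Fourier transform maps $\Sch^1_{\eta,\omega}$ onto $\Sch^1_{\omega,\eta(-\cdot)}$, and $J_{\omega,\eta(-\cdot)}=J_{\omega,\eta}$. It is therefore enough to estimate $J_{\eta,\omega}$.

Let $0\neq\varphi\in\Sch^1_{\eta,\omega}$. Choose $\chi\in\mathcal D(\R^d)$ with $(\varphi*\chi)(0)=1$, and $\psi\in\Sch(\R^d)$ with $\psi(0)=1$ and $\operatorname{supp}\widehat\psi\subseteq B_1$. Then $F=(\varphi*\chi)\psi$ belongs to $\Sch(\R^d)$ and $F(0)=1$. Below, $C$ denotes constants independent of $\theta$ and $s$. For $y\in\operatorname{supp}\chi$, quasi-convexity gives
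\[
\eta(x/2)\leq\max\{\eta(x-y),\eta(y)\}\leq\eta(x-y)+C.
\]
Together with $\widehat F=(\widehat\varphi\,\widehat\chi)*\widehat\psi$, this yields
\begin{equation}\label{F}
|F(x)|\leq Ce^{-\eta(x/2)},\qquad\int_{\theta\cdot\xi>s+1}|\widehat F(\xi)|\,d\xi\leq Ce^{-\underline\omega(\theta,s)}.
\end{equation}
The function
\[
G(z)=\int_{\theta\cdot\xi\leq s+1}\widehat F(\xi)e^{2\pi iz(s+1-\theta\cdot\xi)}d\xi
\]
is holomorphic in the upper half-plane, continuous up to the boundary, and bounded by $b=\|\widehat F\|_{L^1}$. By \eqref{F} and Fourier inversion,
\begin{equation}\label{G}
\log\frac b{|G(u)|}\geq\min\{\eta(-u\theta/2),\underline\omega(\theta,s)\}-C,\qquad u\in\R.
\end{equation}
Fix $\tau>0$ and put $y=\tau/(s+1)$. By dominated convergence, $G(iy)\to e^{-2\pi\tau}$ as $s\to\infty$, uniformly in $\theta$. For all large $s$ we thus have $y\leq1$ and, by Poisson's inequality,
\[
\frac y\pi\int_\R\log\frac b{|G(u)|}\,\frac{du}{u^2+y^2}\leq\log\frac b{|G(iy)|}\leq\log(2b)+2\pi\tau .
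\]
The integrand is non-negative. We restrict the integral to $|u|\geq2$, where $u^2+y^2\leq2u^2$, insert \eqref{G}, and substitute $u=-2v$. The result is
\[
J_{\eta,\omega}(s)\leq C+4\pi(s+1)\frac{\log(2b)+2\pi\tau}{\tau}.
\]
Now divide by $s$, let $s\to\infty$, and then let $\tau\to\infty$.
\end{proof}

For sufficiency we adapt the infinite convolutions familiar from the Denjoy-Carleman theorem \cite[Section 1.3]{Hormander}, alternating convolutions with multiplications. The difficulty is to keep the limit from vanishing, and we overcome it by positivity. Let
\[
\mathcal P=\{g\in\Sch(\R^d):g\geq0,\ \widehat g\geq0\}.
\]
This cone is stable under products, convolutions, and the Fourier transform. Each $g\in\mathcal P$ is even and satisfies $\|g\|_{L^\infty}=g(0)=\int\widehat g$. The next lemma uses the idea behind Wiener's theorem on Fourier series with non-negative coefficients (cf.\ \cite{Shapiro}).

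\begin{lemma}\label{wiener}
There is $C=C(d)$ such that, for $g\in\mathcal P$ and $0<\rho\leq1\leq R$,
\[
\int_{\R^d}g(x)(1+|x|/R)^{-d-1}dx\leq C(R/\rho)^d\int_{B_\rho}g(x)\,dx .
\]
\end{lemma}

\begin{proof}
The function $v=1_{B_{\rho/2}}*1_{B_{\rho/2}}$ satisfies $\widehat v\geq0$ and $|B_{\rho/4}|1_{B_{\rho/2}}\leq v\leq|B_{\rho/2}|1_{B_\rho}$. Since $g*v$ has a non-negative Fourier transform, it is maximal at the origin. Thus $\int_{a+B_{\rho/2}}g\leq2^d\int_{B_\rho}g$ for every $a\in\R^d$. Multiply by $(1+|a|/R)^{-d-1}$ and integrate with respect to $a$.
\end{proof}

We write $K^\circ$ for the polar of a symmetric convex body $K$. Sums of sets are Minkowski sums.

\begin{lemma}\label{construction}
There is $c_1=c_1(d)>0$ with the following property. For $j\geq j_0\geq1$, let $K_j$ and $L_j$ be symmetric convex bodies that contain $B_1$ and are contained in $B_{4^j}$, and let $n_j\leq4^j$ be positive integers. Assume that
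\begin{equation}\label{sums}
c_1\sum_{i=j_0}^jn_iK_i^\circ\subseteq L_j,\qquad c_1\sum_{i=j_0}^jn_iL_i^\circ\subseteq K_j,\qquad j\geq j_0 .
\end{equation}
Then there are $\varphi\neq0$ with $\|\varphi\|_0<\infty$ and $C>0$ such that, for every $j\geq j_0$,
\[
|\varphi|\leq e^{Cj^2-n_j}\ \text{ a.e.\ outside }2K_j,\qquad|\widehat\varphi|\leq e^{Cj^2-n_j}\ \text{ a.e.\ outside }2L_j .
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$. Fix $\Phi\in\mathcal P$ with $\Phi(0)=1$, $\Phi\leq1/e$ outside $B_1$, and $\widehat\Phi$ supported in some ball $B_a$. A suitable dilate of $\widehat\beta^{\,2}$ will do, where $\beta\in\mathcal D(\R^d)$ is even and non-negative with integral one. Put $c_1=a\sqrt d$.

By John's theorem \cite{John}, there is an invertible linear map $U_j$ with $U_jB_1\subseteq K_j\subseteq\sqrt d\,U_jB_1$. Then $4^{-j}|x|\leq|U_j^{-1}x|\leq\sqrt d\,|x|$. Let $m_j=(\Phi\circ U_j^{-1})^{n_j}\in\mathcal P$. This function has the following properties:
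\begin{itemize}
\item[$(i)$] $0\leq m_j\leq1$, and $m_j\leq e^{-n_j}$ outside $K_j$.
\item[$(ii)$] $\widehat{m_j}$ is a probability density supported in $c_1n_jK_j^\circ$.
\item[$(iii)$] $1-C4^j|x|\leq m_j(x)\leq C(1+4^{-j}|x|)^{-d-1}$.
\end{itemize}
The lower bound in $(iii)$ is Bernoulli's inequality. Define $\mu_j$ in the same way from $L_j$, and define $T_j:\mathcal P\to\mathcal P$ by
\[
T_jg=m_j\cdot(\widehat{\mu_j}*g),\qquad\text{so that}\qquad\widehat{T_jg}=\widehat{m_j}*(\mu_j\widehat g).
\]

We measure size by $\Lambda(g)=\int g(x)e^{-\pi|x|^2}dx$, which satisfies $\Lambda(\widehat g)=\Lambda(g)$. We claim that
\begin{equation}\label{loss}
e^{-Cj}\|T_jg\|_0\leq\Lambda(g)\leq e^{Cj}\Lambda(T_jg),\qquad g\in\mathcal P.
\end{equation}
By $(iii)$, both $m_j$ and $\mu_j$ are at least $1/2$ on a ball $B_\rho$ with $\rho=4^{-j}/C$. Lemma \ref{wiener} with $R=1$ then gives $\Lambda(g)\leq C4^{jd}\Lambda(m_jg)$, and likewise for $\mu_j$. Hence
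\[
\Lambda(g)=\Lambda(\widehat g)\leq C4^{jd}\Lambda(\mu_j\widehat g)=C4^{jd}\Lambda(\widehat{\mu_j}*g)\leq C^24^{2jd}\Lambda(T_jg).
\]
Next, $(iii)$ and Lemma \ref{wiener} with $\rho=1$ and $R=4^j$ give
\[
\|T_jg\|_{L^\infty}\leq\|\widehat{\mu_j}*g\|_{L^\infty}=\int\mu_j\widehat g\leq C4^{jd}\Lambda(g).
\]
Consequently $\|\widehat{T_jg}\|_{L^\infty}\leq\|m_j\|_{L^1}\|\widehat{\mu_j}*g\|_{L^\infty}\leq C4^{2jd}\Lambda(g)$. This proves \eqref{loss}.

Fix $k>j_0$. Let $g_{k+1}$ be a positive multiple of $e^{-\pi|x|^2}$, and let $g_j=T_jg_{j+1}$ for $j=k,k-1,\dots,j_0$. By \eqref{loss} we have $\Lambda(g_{j_0})>0$, so we can choose the multiple in such a way that $\varphi_k=g_{j_0}$ satisfies $\Lambda(\varphi_k)=1$. Iterating \eqref{loss}, we obtain
\[
\|g_j\|_0\leq e^{Cj^2},\qquad j_0\leq j\leq k,
\]
with $C$ independent of $k$.

Let $j_0\leq j<k$ and put $\delta=e^{-n_j}\|g_{j+1}\|_0$. By $(i)$, $g_j\leq\delta$ outside $K_j$. If a function $g\in\mathcal P$ is at most $\delta$ outside a set $S$, then $(i)$ and $(ii)$ show that $T_ig\leq\delta$ outside $S+c_1n_iL_i^\circ$. We apply this for $i=j-1,\dots,j_0$. By \eqref{sums}, it follows that $\varphi_k\leq\delta$ outside $2K_j$.

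Similarly, $\mu_j\widehat{g_{j+1}}\leq\delta$ outside $L_j$. We pass from this function to $\widehat{\varphi_k}$ by convolutions with $\widehat{m_j},\dots,\widehat{m_{j_0}}$ and multiplications by functions with values in $[0,1]$. So $\widehat{\varphi_k}\leq\delta$ outside $2L_j$, again by \eqref{sums}.

The sequences $(\varphi_k)$ and $(\widehat{\varphi_k})$ are bounded in $L^\infty$. Along a subsequence they converge weak$^*$ to some $\varphi$ and to $\widehat\varphi$. The bounds just proved pass to the limit, and $\varphi\neq0$ because $\Lambda(\varphi)=1$.
\end{proof}

\begin{proposition}\label{sufficient}
There is $c_0=c_0(d)>0$ such that the following hold.
\begin{itemize}
\item[$(a)$] If $\kappa(\omega,\eta)<c_0$, then $\Sch^1_{\eta,\omega}\neq\{0\}$.
\item[$(b)$] If $\kappa(\omega,\eta)=0$, then there is $\varphi\neq0$ that belongs to $\Sch^\lambda_{\eta(H\cdot),\omega(H\cdot)}$ for all $\lambda,H>0$.
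\end{itemize}
\end{proposition}

\begin{proof}
Let $W_j$ and $V_j$ be the closures of $\{\eta\leq2^j\}$ and $\{\omega\leq2^j\}$. For large $j$, put
\[
K_j=W_j\cap(-W_j)\cap B_{4^j},\qquad L_j=V_j\cap(-V_j)\cap B_{4^j},
\]
and let $r_j$ be the largest radius with $B_{r_j}\subseteq K_j\cap L_j$. By local boundedness, $r_j$ increases to infinity. With $J=\max\{J_{\eta,\omega},J_{\omega,\eta}\}$, the numbers
\[
\varepsilon_j=2^{1-j}+\sup_{s\geq r_j}\frac{2J(2s)+1}{s}
\]
decrease to $4\kappa(\omega,\eta)$. We first show that, whenever $j\geq j_0\geq1$ and $r_{j_0}\geq1$,
\begin{equation}\label{inclusion}
D_j:=\sum_{i=j_0}^j2^iK_i^\circ\subseteq\varepsilon_jL_j,\qquad\sum_{i=j_0}^j2^iL_i^\circ\subseteq\varepsilon_jK_j .
\end{equation}

By symmetry it suffices to treat $D_j$. Fix a unit vector $\theta$, and let $p_i\in[0,1]$ be the value at $\theta$ of the Minkowski functional of $W_i\cap(-W_i)$. If $up_i>1$, then $\eta(u\theta)>2^i$ or $\eta(-u\theta)>2^i$. So the set $\{|u|\geq1:\eta(u\theta)>t\}$ has measure at least $p_i$ with respect to $du/u^2$, for every $t\leq2^i$. Integrating over $t\in(2^{i-1},2^i]$ and summing, we find
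\[
\sum_{i=j_0}^j2^{i-1}p_i\leq I:=\int_{|u|\geq1}\min\{\eta(u\theta),2^j\}\frac{du}{u^2}.
\]
The support function of $K_i^\circ$ at $\theta$ equals $\max\{p_i,4^{-i}\}$. Hence that of $D_j$ is at most $2I+1$. Let $h\geq r_j$ be the support function of $V_j$ at $\theta$. If $h<\infty$, then $\underline\omega(\theta,2h)\geq2^j$, so that $2I+1\leq2J(2h)+1\leq\varepsilon_jh$. As $\theta$ is arbitrary, $D_j\subseteq\varepsilon_jV_j$. Moreover, $D_j$ is symmetric and $D_j\subseteq B_{2^{j+1}}\subseteq\varepsilon_jB_{4^j}$. This proves \eqref{inclusion}.

Put $c_0=1/(256c_1)$. We choose $j_0$ and a non-decreasing sequence of positive integers $(H_j)_{j\geq j_0}$ with
\[
H_j\leq\min\{r_j,\,2^j,\,(c_1\varepsilon_j)^{-1/3}\}.
\]
In case $(a)$ we can take $H_j=4$, and in case $(b)$ we can arrange that $H_j\to\infty$. By \eqref{inclusion}, Lemma \ref{construction} applies to the bodies $H_j^{-1}K_j$ and $H_j^{-1}L_j$ and the integers $n_j=H_j2^j$. Let $\varphi$ be the function it provides.

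Suppose that $\lambda,H>0$ satisfy $H_j\geq\max\{2H,4\lambda\}$ for all large $j$. This allows $\lambda=H=1$ in case $(a)$ and all $\lambda,H$ in case $(b)$. The boundary of a convex set is a null set. So, for large $j$ and almost every $x$ with $Hx\in K_{j+1}\setminus K_j$, we have $\eta(Hx)\leq2^{j+1}$ and $x\notin2H_j^{-1}K_j$. Therefore
\[
|\varphi(x)|e^{\lambda\eta(Hx)}\leq\exp\bigl(Cj^2-H_j2^j+\lambda2^{j+1}\bigr)\leq\exp\bigl(Cj^2-\lambda2^{j+1}\bigr),
\]
which is bounded in $j$. The $K_j$ are compact and increase to $\R^d$, so $\varphi e^{\lambda\eta(H\cdot)}\in L^\infty$. The same argument applies to $\widehat\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nontrivial}]
Necessity follows in both cases from Proposition \ref{necessary}. Sufficiency in $(a)$ is contained in Proposition \ref{sufficient}$(b)$. If $\kappa(\omega,\eta)<\infty$, choose $\lambda>0$ with $\lambda\kappa(\omega,\eta)<c_0$ and apply Proposition \ref{sufficient}$(a)$ to $\lambda\omega$ and $\lambda\eta$.
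\end{proof}

We close the section with an application that is not needed later. A weight sequence is a logarithmically convex sequence $M=(M_p)_{p\geq0}$ of positive numbers with $M_0=1$ and $M_p^{1/p}\to\infty$. It satisfies $M_pM_q\leq M_{p+q}$, and its associated function $\omega_M(x)=\sup_p\log(|x|^p/M_p)$ is a radially increasing weight function satisfying $\{\gamma\}$. Given two weight sequences $M$ and $A$, the Gelfand-Shilov space $\Sigma^M_A(\R^d)$, respectively $\Sch^M_A(\R^d)$, consists of the smooth $\varphi$ such that
\begin{equation}\label{GSdef}
\sup_{\alpha,\beta\in\mathbb N^d}\frac{\|x^\alpha\varphi^{(\beta)}\|_{L^\infty}}{h^{|\alpha|+|\beta|}A_{|\alpha|}M_{|\beta|}}<\infty
\end{equation}
for every, respectively some, $h>0$.

\begin{corollary}\label{GS}
Let $M$ and $A$ be arbitrary weight sequences. Then $\Sigma^M_A(\R^d)\neq\{0\}$ if and only if $\kappa(\omega_M,\omega_A)=0$, and $\Sch^M_A(\R^d)\neq\{0\}$ if and only if $\kappa(\omega_M,\omega_A)<\infty$.
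\end{corollary}

\begin{proof}
Write $\kappa=\kappa(\omega_M,\omega_A)$, and let $\varphi\neq0$ satisfy \eqref{GSdef}. Taking $|\alpha|\leq d+1$, we see that $\|\varphi^{(\beta)}\|_{L^1}\leq Ch^{|\beta|}M_{|\beta|}$. It follows that $\varphi\in\Sch^1_{\omega_A(H\cdot),\omega_M(H\cdot)}$ with $H=1/(h\sqrt d)$. Proposition \ref{necessary} and \eqref{scaling} give $\kappa\leq8\pi^2dh^2$, which proves necessity.

For sufficiency we may assume $d=1$, by taking tensor products. Let $\kappa=0$ ($\kappa<\infty$). For $r\geq1$ and large $s$,
\[
\min\{\omega_A(r),\omega_M(s)\}\leq rJ_{\omega_A,\omega_M}(s)\leq Crs.
\]
With $r=eA_n^{1/n}$ and $s=eM_n^{1/n}$ the left-hand side is at least $n$. So there is $D\geq1$ with $n!\leq D^nA_nM_n$ for all $n$. Put $A'_k=A_{\lfloor k/2\rfloor}A_{\lceil k/2\rceil}$ and define $M'_k$ likewise. Then
\begin{equation}\label{seq}
k!\leq(2D)^kA'_kM'_k,\qquad A'_kA'_{2p-k}\leq A_p^2,\qquad M'_kM'_{2q-k}\leq M_q^2 .
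\end{equation}

By Proposition \ref{sufficient} and \eqref{scaling}, there is $\varphi\neq0$ that lies in $\Sch^3_{\omega_A(\cdot/h),\omega_M(\cdot/h)}$ for every (some) $h>0$. Since $\varphi$ and $\widehat\varphi$ decrease rapidly, $\varphi\in\Sch(\R)$ \cite[Corollary 2.2]{CKL}. From $|x|^k\leq h^kA'_ke^{2\omega_A(x/h)}$ and its analogue for $M$, we get
\[
\|x^k\varphi\|_{L^2}\leq C_hh^kA'_k,\qquad\|\varphi^{(k)}\|_{L^2}\leq C_h(2\pi h)^kM'_k.
\]
Integration by parts, as in \cite{CCK}, gives
\[
\|x^p\varphi^{(q)}\|_{L^2}^2\leq\sum_{k\leq\min\{2p,q\}}\binom qk\binom{2p}kk!\,\|x^{2p-k}\varphi\|_{L^2}\|\varphi^{(2q-k)}\|_{L^2}.
\]
In this sum $3k\leq2(p+q)$, so the exponent $2p+2q-2k$ of $h$ lies between $\frac23(p+q)$ and $2(p+q)$. By \eqref{seq}, we conclude that $\|x^p\varphi^{(q)}\|_{L^2}\leq C_h\ell^{p+q}A_pM_q$, where $\ell=D'\max\{h,h^{1/3}\}$ and $D'$ does not depend on $h$.

Finally, choose $\chi\in\mathcal D(\R)$ supported in $[-1,1]$ with $\varphi*\chi\neq0$. Since $\inf_p\ell^pA_p>0$,
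\[
|x^p(\varphi*\chi)^{(q)}(x)|\leq2^p\|\chi\|_{L^2}\bigl(\|\varphi^{(q)}\|_{L^2}+\|y^p\varphi^{(q)}\|_{L^2}\bigr)\leq C_h(2\ell)^{p+q}A_pM_q .
\]
Thus $\varphi*\chi$ is a non-zero element of $\Sigma^M_A(\R)$ (of $\Sch^M_A(\R)$).
\end{proof}

\section{Proof of Theorem \ref{main}}

We derive Theorem \ref{main} from Theorem \ref{nontrivial} and two propositions that hold for arbitrary weight functions $\omega$ and $\eta$. We abbreviate $E=\BB$ and $\Sch^\lambda=\Sch^\lambda_{\eta,\omega}$.

Let us recall the facts from functional analysis that we use. If $E$ is nuclear, then every continuous linear map $R$ from $E$ into a Banach space has the form
\begin{equation}\label{nuclear}
R\varphi=\sum_nc_n\langle a_n,\varphi\rangle y_n,\qquad\sum_n|c_n|<\infty,\quad\|y_n\|\leq1,\quad|\langle a_n,\varphi\rangle|\leq q(\varphi),
\end{equation}
where $q$ is a continuous seminorm on $E$ \cite[Theorem 50.1]{Treves}. Any such $q$ satisfies
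\begin{equation}\label{q}
q\leq C_\lambda\|\cdot\|_\lambda\ \text{ on }E\cap\Sch^\lambda,\qquad\text{for some (every) }\lambda>0 .
\end{equation}
The Weyl numbers of an operator $T:X\to Y$ between Banach spaces are
\[
x_n(T)=\sup_{U:\ell^2\to X,\ \|U\|\leq1}\ \inf_{\operatorname{rank}V<n}\|TU-V\|,
\]
where the infimum is the $n$-th approximation number of $TU$. They satisfy $x_{m+n-1}(ST)\leq x_m(S)x_n(T)$. Operators with summable approximation numbers are nuclear, nuclear operators are $2$-summing, and a product of two $2$-summing operators is nuclear. We refer to \cite{Pietsch1,Pietsch2} for these results. The device of composing operators to improve their summability, used below, comes from \cite{KRT,Pietsch2}.

\begin{proposition}\label{majorant}
For arbitrary weight functions $\omega$ and $\eta$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $E$ is nuclear, and $\varphi,\widehat\varphi\in L^1(\R^d)$ for all $\varphi\in E$.
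\item[$(ii)$] For some (every) $\lambda>0$ there is $w\in L^1(\R^d)$ such that
\begin{equation}\label{maj}
|\varphi|+|\widehat\varphi|\leq\|\varphi\|_\lambda\,w\quad\text{a.e.},\qquad\varphi\in E\cap\Sch^\lambda .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
$(i)\Rightarrow(ii)$ The map $R:E\to L^1\times L^1$, $\varphi\mapsto(\varphi,\widehat\varphi)$, is continuous by the closed graph theorem, applied to $E$ (to each $\Sch^\lambda$). Write it as in \eqref{nuclear}, with $y_n=(y_n',y_n'')$. By \eqref{q}, we may take $w=C_\lambda\sum_n|c_n|(|y_n'|+|y_n''|)$.

$(ii)\Rightarrow(i)$ Only nuclearity needs a proof. Let $X_\lambda$ be the closure of $E\cap\Sch^\lambda$ in $\Sch^\lambda$. Then $E$ is the projective (inductive) limit of the $X_\lambda$. For all large (all) $\lambda>0$, inequality \eqref{maj} holds on $X_\lambda$ with some $w>0$. We claim that, for such $\lambda$,
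\begin{equation}\label{weyl}
x_n(X_\lambda\hookrightarrow X_{\lambda/2})=O(n^{-1/4}).
\end{equation}

Let $U:\ell^2\to X_\lambda$ have norm at most one, and let $e_1,\dots,e_n\in\ell^2$ be orthonormal. Apply \eqref{maj} to $U(\sum_kc_ke_k)$, with $c$ in a countable dense subset of the unit sphere of $\mathbb C^n$. This gives $\sum_k|Ue_k|^2\leq w^2$ a.e. By the Cauchy-Schwarz inequality,
\[
\sum_k\|Ue_k\|_{L^1}^2\leq\|w\|_{L^1}\int\sum_k\frac{|Ue_k|^2}{w}\leq\|w\|_{L^1}^2 .
\]
The same holds for the Fourier transforms. Since $\|\varphi\|_0\leq\max\{\|\varphi\|_{L^1},\|\widehat\varphi\|_{L^1}\}$, we get $\sum_k\|Ue_k\|_0^2\leq2\|w\|_{L^1}^2$.

Now select the $e_k$ successively so that $\|Ue_k\|_0\geq t_k/2$, where $t_k$ is the supremum of $\|Ue\|_0$ over the unit vectors $e$ orthogonal to $e_1,\dots,e_{k-1}$. The $t_k$ are non-increasing, so $nt_n^2\leq8\|w\|_{L^1}^2$. The definition of the norms shows that
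\begin{equation}\label{interpolation}
\|\varphi\|_{\lambda/2}^2\leq\|\varphi\|_0\|\varphi\|_\lambda .
\end{equation}
Hence $U:\ell^2\to X_{\lambda/2}$ has norm at most $t_n^{1/2}$ on the orthogonal complement of $e_1,\dots,e_{n-1}$. This proves \eqref{weyl}.

It follows that, for all large (all) $\lambda$, the inclusion $T:X_{32\lambda}\to X_\lambda$ has Weyl numbers $O(n^{-5/4})$. So $TU$ is nuclear for every bounded $U:\ell^2\to X_{32\lambda}$. Every weakly $2$-summable sequence in $X_{32\lambda}$ is the image of the unit vectors under such a $U$, and therefore $T$ is $2$-summing. Consequently, the inclusion $X_{1024\lambda}\to X_\lambda$ is nuclear. In the Beurling case this shows that $E$ is nuclear. In the Roumieu case it shows that $E$ is a $(DFS)$-space whose strong dual is a nuclear Fr\'echet space. Being reflexive, $E$ is then nuclear as well \cite[Proposition 50.6]{Treves}.
\end{proof}

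Our second proposition takes the place of the argument of Petzsche \cite{Petzsche} employed in \cite{DNV}. We write $\varphi_a=\varphi(\,\cdot-a)$.

\begin{proposition}\label{translates}
Suppose that $E$ is nuclear and that $\varphi\neq0$ satisfies $\varphi_a\in E$ for all $a\in\R^d$. Then there are a continuous seminorm $q$ on $E$ and $h\in L^2(\R^d)$ such that $q(\varphi_a)h(a)\geq1$ for almost all $a\in\R^d$.
\end{proposition}

\begin{proof}
Choose a ball $Q$ with $b=\int_Q|\widehat\varphi|^2>0$. Write the continuous map $R:E\to L^2(Q)$, $\psi\mapsto\widehat\psi|_Q$, as in \eqref{nuclear}. The functions
\[
h_n(a)=(y_n,R\varphi_a)_{L^2(Q)}=\int_Qy_n(\xi)\overline{\widehat\varphi(\xi)}e^{2\pi ia\cdot\xi}d\xi
\]
satisfy $\|h_n\|_{L^2}\leq\|\widehat\varphi\|_{L^\infty}$, by Plancherel's theorem. Moreover,
\[
b=(R\varphi_a,R\varphi_a)_{L^2(Q)}\leq q(\varphi_a)\sum_n|c_n||h_n(a)| .
\]
We may thus take $h=b^{-1}\sum_n|c_n||h_n|$.
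\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(a)$ Condition $(ii)$ of Proposition \ref{majorant} holds with $w=e^{-\lambda\eta}+e^{-\lambda\omega}$.

$(b)$ The Fourier transform interchanges the two weights, up to a reflection, so we only need to prove $[N]$ for $\eta$. Put $H=1$ if $\eta$ satisfies $(\alpha)$, and $H=2$ otherwise. In the second case $\eta$ is quasi-convex, so $\eta(x+a)\leq\max\{\eta(2x),\eta(2a)\}$. In both cases there are $L,C\geq1$ with
\begin{equation}\label{weakalpha}
\eta(x+a)\leq L\bigl(\eta(Hx)+\eta(Ha)\bigr)+C,\qquad x,a\in\R^d .
\end{equation}

We claim that $\Sch^{[\omega]}_{[\eta(H\cdot)]}(\R^d)$ contains some $\varphi\neq0$. This is clear if $H=1$, so let $H=2$. If $\omega$ satisfies $(\alpha)$, take $0\neq\psi\in E$ and $\varphi=\psi(2\,\cdot)$; this works because $\omega(\xi)$ is bounded by a multiple of $1+\omega(\xi/2)$. If $\omega$ is quasi-convex, then Theorem \ref{nontrivial} and \eqref{scaling} provide a non-zero $\varphi\in\Sch^{[\omega(2\cdot)]}_{[\eta(2\cdot)]}(\R^d)$. It has the required property because $\omega(\xi)\leq\max\{\omega(2\xi),\omega(0)\}$.

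By \eqref{weakalpha} and $|\widehat{\varphi_a}|=|\widehat\varphi|$, we have, for every (every sufficiently small) $\lambda>0$,
\[
\|\varphi_a\|_\lambda\leq C_\lambda e^{L\lambda\eta(Ha)},\qquad a\in\R^d .
\]
In particular, all $\varphi_a$ lie in $E$. Proposition \ref{translates} and \eqref{q} now show that $e^{-L\lambda\eta(H\cdot)}\leq C'_\lambda h$ a.e., for some (every sufficiently small) $\lambda>0$. As $h\in L^2$, it follows that $e^{-2L\lambda\eta}\in L^1$. Thus $\eta$ satisfies $[N]$.

$(c)$ Clearly $[\gamma]$ implies $[N]$. In view of $(a)$ and $(b)$, it remains to prove the converse for a quasi-convex weight $\eta$. Let $t_0=\sup_{B_1}\eta$. For each $x$, the set $\{\eta\leq\eta(x)+t_0\}$ contains the convex hull of $B_1\cup\{x\}$, so its measure is at least $c|x|$ with $c=c(d)>0$. Therefore
\[
c|x|e^{-\lambda(\eta(x)+t_0)}\leq\|e^{-\lambda\eta}\|_{L^1}.
\]
Hence $\log|x|\leq\lambda\eta(x)+C_\lambda$ whenever $e^{-\lambda\eta}\in L^1$, which gives $[\gamma]$.
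\end{proof}

The proof of $(a)$ uses the special form of the weights $e^{\lambda\eta}$ and $e^{\lambda\omega}$ only through \eqref{interpolation}. For the weight function systems of \cite{NV}, condition $[\mathrm{Sq}]$ supplies the same inequality up to a constant and a change of index. So the sufficiency part of \cite[Theorem 3.2]{NV} also holds without the translation condition $[\mathrm M]$ assumed there.

\section{A counterexample}\label{sec:example}

We now show that Theorem \ref{main}$(b)$ fails for general weights, even for continuous ones that are non-decreasing in the modulus of each coordinate. The example is inspired by Simon's potential $x_1^2x_2^2$ \cite{Simon}. On $\R^2$, let
\[
\eta(x)=|x_1x_2|^{1/2},\qquad\omega(\xi)=|\xi| .
\]
The set $\{\eta\leq1\}$ has infinite measure, so $\eta$ does not satisfy $[N]$.

\begin{proposition}
The space $\Sch^{[\omega]}_{[\eta]}(\R^2)$ is non-trivial and nuclear, whereas $\Sch^{[\eta]}_{[\eta]}(\R^2)$ is not nuclear.
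\end{proposition}

\begin{proof}
Both spaces contain all Gaussians. Let $\lambda>0$, and let $\varphi$ belong to the unit ball of $\Sch^\lambda_{\eta,\omega}$. Since $|\widehat\varphi(\xi)|\leq e^{-\lambda|\xi|}$, the function $\varphi$ is smooth and its derivatives of order six are bounded by a constant $C_\lambda$. Suppose that $|x_1|\geq\max\{|x_2|,1\}$, and choose $\delta=\pm|x_1|^{-1/2}$ with $\delta x_2\geq0$. Then $\eta(x_1,x_2+k\delta)\geq|x_1|^{1/4}$ for $k\geq1$. The sixth finite difference with step $\delta$ in the second variable is bounded by $C_\lambda\delta^6$, so
\[
|\varphi(x)|\leq\sum_{k=1}^6\binom6k|\varphi(x_1,x_2+k\delta)|+C_\lambda\delta^6\leq64e^{-\lambda|x_1|^{1/4}}+C_\lambda|x_1|^{-3}.
\]
Interchanging the variables, we conclude that $|\varphi(x)|\leq C'_\lambda(1+|x|)^{-3}$ on $\R^2$. By Proposition \ref{majorant}, $\Sch^{[\omega]}_{[\eta]}(\R^2)$ is nuclear.

Next, let $g_r(x)=\exp(-\pi(r^2x_1^2+r^{-2}x_2^2))$ for $r>0$. We have $\widehat{g_r}=g_{1/r}$, and $\eta$ is invariant under $x\mapsto(rx_1,x_2/r)$. Hence $\{g_r:r>0\}$ is bounded in $\Sch^{[\eta]}_{[\eta]}(\R^2)$. As $r\to\infty$, these functions converge pointwise to a discontinuous function, so the set is not precompact for the supremum norm. Since bounded subsets of nuclear spaces are precompact, $\Sch^{[\eta]}_{[\eta]}(\R^2)$ is not nuclear.
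\end{proof}

In particular, there is no property of a single weight function on $\R^2$ such that a non-trivial Beurling-Bj\"orck space is nuclear exactly when both of its weights have that property. The first space would force $\eta$ to have it, and the second rules this out.

\begin{thebibliography}{99}

\bibitem{Bjorck} G.~Bj\"orck, \emph{Linear partial differential operators and generalized distributions}, Ark. Mat. \textbf{6} (1966), 351--407.

\bibitem{BJOS} C.~Boiti, D.~Jornet, A.~Oliaro, G.~Schindl, \emph{Nuclearity of rapidly decreasing ultradifferentiable functions and time-frequency analysis}, Collect. Math. \textbf{72} (2021), 423--442.

\bibitem{CCK} J.~Chung, S.-Y.~Chung, D.~Kim, \emph{Characterizations of the Gelfand-Shilov spaces via Fourier transforms}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2101--2108.

\bibitem{CKL} S.-Y.~Chung, D.~Kim, S.~Lee, \emph{Characterization for Beurling-Bj\"orck space and Schwartz space}, Proc. Amer. Math. Soc. \textbf{125} (1997), 3229--3234.

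\bibitem{DNV} A.~Debrouwere, L.~Neyt, J.~Vindas, \emph{Characterization of nuclearity for Beurling-Bj\"orck spaces}, Proc. Amer. Math. Soc. \textbf{148} (2020), 5171--5180; arXiv:1908.10886.

\bibitem{DNV2} A.~Debrouwere, L.~Neyt, J.~Vindas, \emph{The nuclearity of Gelfand-Shilov spaces and kernel theorems}, Collect. Math. \textbf{72} (2021), 203--227.

\bibitem{DV} A.~Debrouwere, J.~Vindas, \emph{On the non-triviality of certain spaces of analytic functions. Hyperfunctions and ultrahyperfunctions of fast growth}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{112} (2018), 473--508.

\bibitem{GS} I.~M.~Gel'fand, G.~E.~Shilov, \emph{Generalized functions. Vol. 2}, Academic Press, New York-London, 1968.

\bibitem{Hirschman} I.~I.~Hirschman, \emph{On the behaviour of Fourier transforms at infinity and on quasi-analytic classes of functions}, Amer. J. Math. \textbf{72} (1950), 200--213.

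\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer-Verlag, Berlin, 1990.

\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: \emph{Studies and essays presented to R.~Courant}, pp.~187--204, Interscience, New York, 1948.

\bibitem{KM} Y.~Katznelson, S.~Mandelbrojt, \emph{Fonctions enti\`eres et le probl\`eme de Gelfand et \v Silov}, J. Analyse Math. \textbf{15} (1965), 263--279.

\bibitem{KRT} H.~K\"onig, J.~R.~Retherford, N.~Tomczak-Jaegermann, \emph{On the eigenvalues of $(p,2)$-summing operators and constants associated with normed spaces}, J. Funct. Anal. \textbf{37} (1980), 88--126.

\bibitem{Neyt} L.~Neyt, \emph{Optimal Beurling-H\"ormander-type uncertainty principles and nontriviality of Gelfand-Shilov spaces}, preprint (2026), arXiv:2611.26041.

\bibitem{NV} L.~Neyt, J.~Vindas, \emph{Kernel theorems for Beurling-Bj\"orck type spaces}, Bull. Sci. Math. \textbf{187} (2023), 103309; arXiv:2203.16696.

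\bibitem{Petzsche} H.-J.~Petzsche, \emph{Die Nuklearit\"at der Ultradistributionsr\"aume und der Satz vom Kern I}, Manuscripta Math. \textbf{24} (1978), 133--171.

\bibitem{Pietsch1} A.~Pietsch, \emph{Nuclear locally convex spaces}, Springer-Verlag, Berlin, 1972.

\bibitem{Pietsch2} A.~Pietsch, \emph{Eigenvalues and $s$-numbers}, Cambridge University Press, Cambridge, 1987.

\bibitem{Shapiro} H.~S.~Shapiro, \emph{Majorant problems for Fourier coefficients}, Quart. J. Math. Oxford Ser. (2) \textbf{26} (1975), 9--18.

\bibitem{Simon} B.~Simon, \emph{Some quantum operators with discrete spectrum but classically continuous spectrum}, Ann. Physics \textbf{146} (1983), 209--220.

\bibitem{Treves} F.~Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, New York, 1967.

\end{thebibliography}
\end{document}
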